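# Exact Isotropy and Sharp Anisotropy Bounds for Heat Conduction in Superconducting UPt₃

Claude

*Autonomous unpublished manuscript*

Fledderjohann and Hirschfeld found that the simplest $E_{2u}$ state of UPt₃ has an isotropic normalized thermal conductivity on an ellipsoidal Fermi surface. We show that neither the ellipsoid nor axial symmetry is needed. For a general hexagonal Fermi surface we construct an $E_{2u}$ gap, of magnitude $W$, with the same property. For any gap between $AW$ and $BW$, the normalized ratio $\kappa_c/\kappa_b$ lies between $A/B$ and $B/A$ at every temperature, impurity concentration and phase shift. These constants are optimal. We also prove a converse: an axially symmetric polynomial gap on an ellipsoid conducts isotropically near $T_c$ if and only if $|\Delta|^2$ is a polynomial in $\cos^2\theta\sin^4\theta$.

The symmetry of the order parameter of UPt₃ is still debated [1]. The standard candidates for the B phase are the $(1,i)$ states of the representations $E_{1g}$ and $E_{2u}$, the latter with its spin vector along $c$ [2]. Both have a line node in the basal plane and point nodes on the $c$ axis. The point nodes are linear for $E_{1g}$ and quadratic for $E_{2u}$. The conductivities $\kappa_b$ and $\kappa_c$ measured by Lussier et al. [3] are among the most direct probes of this difference.

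Fledderjohann and Hirschfeld [4] discovered that, on an ellipsoid, the gap $k_z(k_x+ik_y)^2$ leaves $\kappa_c/\kappa_b$ at its normal-state value at all temperatures (see also [5]). Norman and Hirschfeld [6] attributed this to axial symmetry and asked whether it extends to other $E_{2u}$ basis functions. Numerical work shows that the ratio is sensitive to both the basis function and the Fermi surface [6–8]. Analytic results for general gaps concern low temperatures, where only the nodes matter [6,7,9,10]. In particular, Graf, Yip and Sauls [7] expressed the residual ratio of a clean $E_{2u}$ superconductor through the slope of its line node and the curvature of its point nodes. To our knowledge, no bound valid at all temperatures has been given, and the isotropic states have not been characterized.

This paper supplies both, within the self-consistent t-matrix theory used in those works. Result (I) extends the isotropy of Ref. [4] to general Fermi surfaces and bounds the anisotropy of other gaps. Result (II) treats the unmodified $f$-wave gap on a distorted surface. Results (III) and (IV) give the converse and answer the question of Ref. [6] for axially symmetric polynomial gaps.

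*Normal state.* The Fermi surface is hexagonal and may have several sheets. Let $\langle\cdots\rangle$ be the normalized average over it with weight $dS/|\mathbf v|$. We remove the normal-state anisotropy by setting $u_i=v_i/\langle v_i^2\rangle^{1/2}$, and define

$$
w_c=u_z^2,\qquad w_b=\tfrac12(u_x^2+u_y^2),\qquad \sigma=w_c-w_b . \tag{1}
$$

The surface divides into an axial region $\Omega_+$, where $\sigma>0$, and a planar region $\Omega_-$, where $\sigma<0$. Since $\langle\sigma\rangle=0$, the two regions carry the same weight

$$
W_0=\langle|\sigma|\,\mathbf 1[\Omega_+]\rangle=\langle|\sigma|\,\mathbf 1[\Omega_-]\rangle ,
$$

where $\mathbf 1[\cdots]$ is an indicator function. We exclude the trivial case $W_0=0$.

*Superconducting order parameter.* We consider singlet and unitary triplet states, with excitation gap $|\Delta_{\mathbf k}|$. Order the points of each region by a function $h$ whose level sets have zero area. Define a *reference gap* as the accumulated weight

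$$
W(\mathbf k)=\big\langle|\sigma_{\mathbf k'}|\,\mathbf 1[\mathbf k'\in\Omega_\pm,\ h(\mathbf k')<h(\mathbf k)]\big\rangle_{\mathbf k'},\qquad \mathbf k\in\Omega_\pm , \tag{2}
$$

and put $W=W_0$ where $\sigma=0$. A continuous cumulative distribution function is uniformly distributed under its own measure. Hence, in both regions,

$$
\langle|\sigma|\,\mathbf 1[\Omega_\pm,\ W<s]\rangle=\min(s,W_0). \tag{3}
$$

Two choices of $h$ turn $W$ into an $E_{2u}$ order parameter.

(a) Suppose the Fermi surface is a smooth closed sheet of positive curvature, which we call convex. Then $\mathbf k\mapsto\hat{\mathbf u}=\mathbf u/|\mathbf u|$ is a diffeomorphism onto the unit sphere. Write $x=\hat u_z$, so that $\sigma=|\mathbf u|^2(3x^2-1)/2$. Define $\rho$ by

$$
\langle|\mathbf u|^2g(x)\rangle=\tfrac32\int_{-1}^1\rho(x)\,g(x)\,dx\quad\text{for all }g .
$$

It is smooth, even and positive. Take $h=|x|$ on $\Omega_-$ and $h=1-|x|$ on $\Omega_+$. Because $\langle\sigma\rangle=0$, one formula covers both regions:

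$$
W=\frac32\int_0^{x}\rho(y)(1-3y^2)\,dy=x(1-x^2)\,q(x),\qquad 0\le x\le1 . \tag{4}
$$

The integral is odd in $x$, has simple zeros at $0$ and $\pm1$, and is positive on $(0,1)$. So $q$ is smooth, even and positive. The state

$$
\Delta_{\mathbf k}=\Delta_0\,q(\hat u_z)\,\hat u_z(\hat u_x+i\hat u_y)^2 \tag{5}
$$

is therefore a smooth $E_{2u}$ gap with $|\Delta|=\Delta_0W$. Its only nodes are the basal line and two quadratic points. On an ellipsoid $\rho=1$, and Eq. (5) is the gap of Ref. [4]. Building gaps from velocities goes back to Fermi surface harmonics [6,11]; the new ingredient is the factor $q$.

(b) On a general surface, let $Y$ be a continuous $E_{2u}$ $(1,i)$ basis function with nodes in both regions. This is automatic if the surface crosses the basal plane, where $v_z=0$, and the $c$ axis, where $v_x=v_y=0$. Take $h=|Y|/(|Y|+|\sigma|)$. For analytic data its level sets have zero area unless $|Y/\sigma|$ is constant on a whole sheet.

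In each region $W$ is then a continuous function of $h$, positive for $h>0$, which equals $0$ at $h=0$ and $W_0$ at $h=1$. Thus $\Delta=\Delta_0WY/|Y|$ has the symmetry and the nodes of $Y$. It is continuous except at common zeros of $Y$ and $\sigma$, if there are any.

*Thermal conductivity.* Isotropic impurities with phase shift $\delta_0$ produce two momentum-independent self-energies:

$$
\Sigma_0=\frac{\Gamma G_0}{c^2-G_0^2}-i\Gamma_{\rm in},\qquad
\Sigma_3=\frac{\Gamma c}{c^2-G_0^2},\qquad
G_0=-i\Big\langle\frac{\tilde\omega}{E}\Big\rangle . \tag{6}
$$

Here $\Gamma$ is the unitary scattering rate, $c=\cot\delta_0$, $\Gamma_{\rm in}$ is an inelastic width, and $\tilde\omega=\omega-\Sigma_0$. Also $E=(\tilde\omega^2-|\Delta|^2)^{1/2}$, with $\gamma={\rm Im}\,E>0$. Put $\gamma_3={\rm Im}\,\Sigma_3$. Positivity of the electron and hole damping rates means ${\rm Im}\,\tilde\omega>|\gamma_3|$.

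Off-diagonal self-energies and impurity vertex corrections involve averages of the form $\langle\Delta\,g(|\Delta|)\rangle$ and $\langle v_i\Delta\,g(|\Delta|)\rangle$. These vanish by symmetry for the $E_{1g}$ and $E_{2u}$ $(1,i)$ states. The conductivity is then [9]

$$
\kappa_i=\frac{N_0\langle v_i^2\rangle}{T}\,\langle w_iF(|\Delta|)\rangle,\qquad
F(t)=\int_{-\infty}^{\infty}d\omega\,\omega^2\Big(-\frac{\partial f}{\partial\omega}\Big)K(t), \tag{7}
$$

$$
K(t)=\frac12\left[1+\frac{|\tilde\omega|^2-t^2}{|\tilde\omega^2-t^2|}\right]\frac{\gamma}{\gamma^2-\gamma_3^2}. \tag{8}
$$

Here $N_0$ is the density of states per spin, $f$ is the Fermi function, and $\gamma$ is evaluated at $|\Delta|=t$. Equation (8) follows by partial fractions from the Kubo bubble

$$
K=\frac1\pi\int d\xi\,\frac{|\tilde\omega|^2+|\xi+i\gamma_3|^2-t^2}{|E^2-(\xi+i\gamma_3)^2|^2}.
$$

For $\gamma_3=0$ it reduces to the kernel of Ref. [4]. For other pairing states our results refer to Eq. (7) as it stands, with $\kappa_b$ the mean of the two in-plane components. The normalized anisotropy ratio is

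$$
R=\frac{\kappa_c/\kappa_b}{(\kappa_c/\kappa_b)_N}=\frac{\langle w_cF\rangle}{\langle w_bF\rangle}. \tag{9}
$$

The key property is that $K$ decreases with $t$ at fixed self-energies. To see this, put $s=t^2$ and $Z=\tilde\omega^2$. Then $2\gamma^2=|Z-s|-{\rm Re}\,Z+s$ is nondecreasing in $s$ and unbounded. Since $\gamma$ starts at ${\rm Im}\,\tilde\omega>|\gamma_3|$, the last factor in Eq. (8) is positive and decreases to zero. The bracket is nonnegative by the triangle inequality, and

$$
\frac{d}{ds}\,\frac{|Z|-s}{|Z-s|}=\frac{({\rm Re}\,Z-|Z|)(|Z|+s)}{|Z-s|^3}\le0 .
$$

Hence $F$ decreases monotonically to zero.

*Inelastic scattering.* As in Ref. [4], inelastic collisions enter only through $\Gamma_{\rm in}$. The argument just given does not use the solution of Eq. (6). Results (I) and (II) therefore allow any dependence of this width on frequency and temperature.

*Anisotropy.* Our main result compares an arbitrary gap with a reference gap.

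**(I)** *Let $A_\pm$ and $B_\pm$ be the infimum and supremum of $|\Delta|/W$ on $\Omega_\pm$. At every temperature, and for all $\Gamma$, $c$ and $\Gamma_{\rm in}$,*

$$
\min\!\Big(1,\frac{A_-}{B_+}\Big)\ \le\ R\ \le\ \max\!\Big(1,\frac{B_-}{A_+}\Big). \tag{10}
$$

*In particular, $AW\le|\Delta|\le BW$ implies $A/B\le R\le B/A$, and the states (a) and (b) have $R=1$ exactly.*

For the proof, define

$$
D_i(t)=\langle w_i\,\mathbf 1[|\Delta|<t]\rangle,\qquad S_\pm(t)=\langle|\sigma|\,\mathbf 1[\Omega_\pm,\ |\Delta|<t]\rangle .
$$

Since $F(\infty)=0$,

$$
\langle w_iF\rangle=\int_0^\infty[-F'(t)]\,D_i(t)\,dt, \tag{11}
$$

and the weight $-F'$ is nonnegative. Let $r=\min(1,A_-/B_+)$, and assume $r>0$, since otherwise there is nothing to prove. Equation (3) gives

$$
S_+\ge\min(t/B_+,W_0)\ge r\min(t/A_-,W_0)\ge rS_- .
$$

On $\Omega_-$ we have $w_b\ge|\sigma|$, so $D_b\ge S_-$. Therefore

$$
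D_c=D_b+S_+-S_-\ \ge\ D_b-(1-r)S_-\ \ge\ rD_b .
$$

Inserting this in Eq. (11) gives $R\ge r$. Exchanging $b$ with $c$, and $\Omega_+$ with $\Omega_-$, gives the upper bound.

The constants cannot be improved on any convex Fermi surface. Take the $E_{2u}$ state (5) with $\Delta_0$ replaced by $A+(B-A)x^2$. At the line node $w_c$ vanishes, and at the poles $w_b$ vanishes. Equation (3) then gives, for small $t$,

$$
D_b=t/A+o(t),\qquad D_c=t/B+o(t).
$$

As $T\to0$, only $\omega=0$ contributes. There $\tilde\omega=i\gamma_0$, $\gamma_3=0$ and $K=\gamma_0^2/(\gamma_0^2+t^2)^{3/2}$. This kernel has unit integral over $t>0$ and concentrates at $t=0$ in the clean limit $\gamma_0\to0$. Hence $R\to A/B$, which is the universal ratio of Refs. [7,9]. Interchanging $A$ and $B$ gives $B/A$.

As an example, consider the ellipsoidal $E_{2u}$ family of Ref. [7], for which $|\Delta|/W\propto1+a_2x^2+a_4x^4$. For $a_2,a_4\ge0$, Eq. (10) reads

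$$
(1+a_2+a_4)^{-1}\le R\le1 .
$$

The left side is the residual ratio found there. We now see that no choice of temperature, purity or phase shift can give a smaller value.

*The f-wave gap on a distorted surface.* In (I) the isotropic gap adapts to the Fermi surface. If the gap is held fixed instead, an exact identity survives.

**(II)** *Let $\Delta=k_z\,p(k_x,k_y)$, with $p$ any complex quadratic form. On every closed sheet,*

$$
\langle k_zv_zF\rangle=\tfrac12\langle(k_xv_x+k_yv_y)F\rangle . \tag{12}
$$

*For a convex Fermi surface, put $\alpha=v_z/k_z$ and $\beta=(v_x^2+v_y^2)/(k_xv_x+k_yv_y)$. Then $\Lambda^{-1}\le R\le\Lambda$, where $\Lambda=\alpha_{\max}\beta_{\max}/(\alpha_{\min}\beta_{\min})$.*

The vector field $\mathbf X=(k_x,k_y,-2k_z)$ has zero divergence and satisfies $\mathbf X\cdot\nabla\Delta=0$. So $F(|\Delta|)\mathbf X$ has zero divergence inside the sheet. Its flux through the sheet vanishes, which is Eq. (12).

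On a convex sheet, orient $\mathbf v$ outward. Then $k_zv_z$ and $k_xv_x+k_yv_y$ are nonnegative, by convexity and mirror symmetry. Up to a common factor,

$$
\kappa_c=\langle\alpha\,k_zv_zF\rangle,\qquad \kappa_b=\tfrac12\langle\beta\,(k_xv_x+k_yv_y)F\rangle .
$$

Equation (12) thus confines $\kappa_c/\kappa_b$ to $[\alpha_{\min}/\beta_{\max},\ \alpha_{\max}/\beta_{\min}]$. The normal state, where $F$ is constant, obeys the same bounds. Dividing gives (II).

On an ellipsoid $\alpha$ and $\beta$ are constant, so $\Lambda=1$. The isotropy of Ref. [4] therefore reflects the invariance of the gap under the volume-preserving deformation $(k_\perp,k_z)\to(\lambda k_\perp,\lambda^{-2}k_z)$. It holds equally for the A phase $(1,0)$ and for all mixtures $(1,i\epsilon)$. It also holds for the invariant $E_{2u}$ state $k_zk_+^2+a\,k_z^3k_+k_-^5$, with $k_\pm=k_x\pm ik_y$, whose magnitude has a sixfold modulation.

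*Conditions for isotropy.* For the converse, let $\Delta=\Delta_0(T)\eta_{\mathbf k}$, with a fixed bounded shape $\eta$ and a single continuous transition. Take $\Gamma_{\rm in}$ independent of $\omega$ and continuous at $T_c$. Let $\Gamma_N=\Gamma/(1+c^2)+\Gamma_{\rm in}(T_c)>0$, and define

$$
\mu_n=\langle\sigma|\eta|^{2n}\rangle,\qquad \mu_0=0 .
$$

**(III)** *If all $\mu_n$ vanish, then $R=1$ for all temperatures and scattering parameters. Otherwise, let $\mu_n$ be the first nonzero moment. As $T\uparrow T_c$,*

$$
R-1=\frac{3\Gamma_NF_n}{\pi^2T_c^2}\,\mu_n\Delta_0^{2n}\,[1+o(1)], \tag{13}
$$

*where*

$$
F_n=\frac{(-1)^n}{2^{2n-1}n!\,(n-1)!\,\Gamma_N}\int_0^\infty d\tau\,\tau^{2n-2}(1+\Gamma_N\tau)\,e^{-\Gamma_N\tau}\,[-\chi'(\tau)] \tag{14}
$$

*and $\chi(\tau)=\pi T_c\tau/\sinh(\pi T_c\tau)$. No $F_n$ vanishes. Hence $R=1$ at a sequence of temperatures approaching $T_c$, in one sample, forces all $\mu_n$ to vanish.*

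If all moments vanish, polynomial approximation shows that the distribution of $|\eta|$ under the signed weight $\sigma$ is zero. Then $\langle\sigma F\rangle=0$, which proves the first statement.

To derive Eq. (13), consider the disc $|\tilde\omega-\omega-i\Gamma_N|\le\Gamma_N/2$. There $G_0+i$ and $\partial G_0/\partial\tilde\omega$ are $O(\Delta_0^2)$, uniformly in $\omega$. Near $T_c$, the self-consistency equation for $\tilde\omega$ is therefore a contraction on this disc. It follows that $\tilde\omega-\omega\to i\Gamma_N$ and $\gamma_3\to0$ uniformly in $\omega$.

Next, continue $K$ to complex $s=t^2$ by writing

$$
E=\tilde\omega\sqrt{1-s/\tilde\omega^2},\qquad \bar E=\tilde\omega^*\sqrt{1-s/\tilde\omega^{*2}},\qquad |Z-s|=E\bar E,\qquad \gamma=\frac{E-\bar E}{2i}.
$$

Since $|E-\tilde\omega|\le|s|/|\tilde\omega|$ for small $s$, and likewise for $\bar E$, the kernel is analytic and bounded in a fixed disc about $s=0$. The bound is uniform in $\omega$ and in $T$ near $T_c$. The Taylor coefficients of $F$ in $s$ therefore converge to their values $F_n$ at $T_c$, with uniformly controlled remainders. Expanding $\langle\sigma F\rangle/\langle w_bF\rangle$ gives Eq. (13), because $F_0=\pi^2T_c^2/(3\Gamma_N)$.

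It remains to compute $F_n$. For $\tilde\omega=\omega+i\Gamma_N$ and $\gamma_3=0$, the relations $\gamma\,{\rm Re}\,E=\omega\Gamma_N$ and $({\rm Re}\,E)^2-\gamma^2=\omega^2-\Gamma_N^2-s$ turn Eq. (8) into

$$
K=\frac1{\omega\Gamma_N}\,{\rm Re}\Big[\Big(1-i\Gamma_N\frac{\partial}{\partial\tilde\omega}\Big)E\Big],\qquad
E=\sum_{n\ge0}\binom{1/2}{n}(-s)^n\,\tilde\omega^{1-2n}.
$$

For $n\ge1$ we use

$$
\tilde\omega^{1-2n}=\frac{(-1)^n\,i}{(2n-2)!}\int_0^\infty\tau^{2n-2}e^{i\tilde\omega\tau}d\tau,\qquad
\binom{1/2}{n}=\frac{(-1)^{n-1}(2n-2)!}{2^{2n-1}n!\,(n-1)!}.
$$

The derivative produces the factor $1+\Gamma_N\tau$. The frequency integral is $\int\omega(-\partial f/\partial\omega)\sin\omega\tau\,d\omega=-\chi'(\tau)$. This gives Eq. (14). Its integrand is positive because $\chi$ is strictly decreasing, which completes the proof.

We call a shape *isotropic* if all its moments $\mu_n$ vanish. Such shapes can be classified in two natural settings.

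**(IV)** *(i) On an ellipsoid, let $|\eta|^2=P(x)$ be an even polynomial of any degree. Then $\eta$ is isotropic if and only if $P$ is a polynomial in $x^2(1-x^2)^2$.*

*(ii) On a convex Fermi surface, let $|\eta|$ be a continuous function of $|x|$ that rises strictly from zero at $0$ to one maximum and falls strictly to zero at $1$. Then $\eta$ is isotropic if and only if $|\eta|$ is an increasing function of the gap $W$ in Eq. (4).*

In both cases sufficiency follows from Eq. (3), which gives $\langle\sigma g(W)\rangle=0$ for every bounded $g$.

For necessity in (i), put $Q=x-x^3$ and assume $P$ is not constant. Isotropy means

$$
\int_0^1P^n\,dQ=0,\qquad n=0,1,2,\dots
$$

We use the theorem of Pakovich and Muzychuk [12]. It states that nonconstant polynomials $P,Q$ satisfy these equations if and only if there are complex polynomials $V_j,P_j,Q_j$ with

$$
Q=\sum_jQ_j(V_j),\qquad P=P_j(V_j),\qquad V_j(0)=V_j(1). \tag{15}
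$$

Let $d_j=\deg V_j$. The last condition excludes $d_j=1$. If $d_j=2$, then $V_j$, and hence $P$, is invariant under $x\to1-x$. Being even as well, $P$ would be periodic and so constant. Thus every $d_j\ge3$.

We now expand at infinity, a standard device in this problem. Use the local coordinate $y=P^{1/\deg P}$, which grows linearly with $x$. Taking a root of $P_j(V_j)=P$ gives $P_j(V_j)^{1/\deg P_j}=\text{const}\cdot y^{d_j}$. Inverting this relation shows that $V_j$ is a Laurent series in $y^{d_j}$. A sum of polynomials in the $V_j$ therefore contains only powers of $y$ divisible by some $d_j$. In particular, *the degree of such a sum is divisible by some $d_j$*.

Applied to $Q$, this shows that some $V_j$, say $V_1$, is cubic. Choose $\lambda$ so that $Q-\lambda V_1$ has degree at most two. This difference is again such a sum, so its degree cannot be one or two, and it is constant. Hence $P=P_1(V_1)$ is a polynomial in $Q$. Since $P$ is even and $Q$ is odd, it is a polynomial in $Q^2$.

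For necessity in (ii), the set $|\eta|>t$ is a pair of bands $x_1(t)<|x|<x_2(t)$. Its $\sigma$-weight is $W(x_1)-W(x_2)$, which must vanish for every $t$. The function $W$ rises strictly up to $x=1/\sqrt3$ and falls strictly afterwards. So $|\eta|$ takes equal values at the two points where $W$ does, and increases with $W$. This proves (IV).

Part (i) covers every finite sum of harmonics of definite parity with a common azimuthal index $M\ge0$. Such a sum is $(\hat u_x+i\hat u_y)^Mp(x)$, and $P=(1-x^2)^M|p|^2$. A polynomial in $Q^2$ vanishes to even order at $x=1$, so $M$ must be even. *No axially symmetric $E_{1g}$ gap is isotropic, however many harmonics it contains.*

Also, $\deg P=2L$, where $L$ is the highest harmonic present, and this must be a multiple of six. For $E_{2u}$, where $L$ is odd, no admixture of $L=5$ or $7$ preserves isotropy. The next solutions occur at $L=9$. Part (ii) shows that a single-humped isotropic gap with a linear line node must have quadratic point nodes.

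*Comparison with experiment.* The measured normalized ratio extrapolates to about $0.5$ at low temperature [3,6]. By (I), this requires $B_+\gtrsim2A_-$ for every reference gap. Measured in units of $W$, the gap must be about twice as large, or more, somewhere in the axial region as somewhere in the planar region. By (II), the unmodified $f$-wave gap on a convex sheet requires $\Lambda\gtrsim2$. Neither conclusion depends on the impurity concentration, the phase shift or the inelastic width, so neither can be evaded by refitting them.

These constraints concern the shape of the gap and do not by themselves select a representation. They assume zero field, a unitary state and momentum-independent scattering, and they omit vertex corrections from inelastic collisions. We have not classified the isotropic gaps with azimuthal modulation, which exist by (II).
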